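# A short proof of the central limit theorem for the cross-fit augmented IPW estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Mukherjee, Sen and Sur proved a central limit theorem for the cross-fit augmented inverse probability weighting (AIPW) estimator when the number of covariates is proportional to the sample size. Their proof combines approximate message passing, deterministic equivalents and leave-one-out expansions. We give a short proof that uses none of these tools and treats maximum likelihood and ridge propensity scores together. The contribution of each fold to the conditional variance is a single squared norm, which rotational invariance reduces to a four-dimensional regression and a chi-square variable. The required facts about logistic regression are derived from the convex Gaussian min-max theorem. Our variance formula equals the original one for folds of equal size. For unequal folds it corrects three terms of the formula in the arXiv version.

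## 1. Introduction

The AIPW estimator of an average treatment effect (ATE) combines a fitted outcome regression (OR) with a fitted propensity score (PS). Its cross-fit version fits these on separate folds, evaluates on a third fold, and averages over the roles of the folds. When the dimension is proportional to the sample size and there is no sparsity, neither fit is consistent, and the usual influence function argument fails.

Jiang, Mukherjee, Sen and Sur [1] showed that, for Gaussian covariates, the estimator is nevertheless asymptotically normal. Its variance is inflated, and estimators evaluated on different folds remain correlated. They observed that the noise term is exactly Gaussian given the covariates and treatments, so the problem is to find the limit of a conditional variance. They split this variance into six kinds of covariances, and these into bilinear forms in inverse Gram matrices, which they analyze one at a time.

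We keep their first observation and replace the rest of the argument. We know of no other proof of their theorem. Statement numbers and formulas from [1] refer to the arXiv text; we have not compared it with the journal supplement.

### 1.1. Our contributions

1. We prove the main theorem of [1] (Theorem 3.3) and its ridge analogue (Theorem 3.4), for arbitrary fold proportions, from three short lemmas. Their proofs use only Gordon's comparison inequality in its convex form and textbook facts about Gaussian vectors and matrices. We assume no lemma of [1] and no limit theorem for logistic regression.
2. We write the variance as a short sum of nonnegative terms. We also dispense with the assumption in [1] that the empirical distributions of the coefficient vectors converge.
3. We compare the two variance formulas exactly. They coincide for equal folds. For unequal folds we locate three slips in the computation in [1] and show that a correction is necessary.

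**Organization:** Sections 2 and 3 give the model and the theorem, Section 4 explains the argument, and Section 5 discusses its scope. The proof is in Appendices A–D. Appendix E discusses the constants and compares the formulas.

### 1.2. Notation

Let $\rho(t)=\log(1+e^t)$ and $\sigma=\rho'$. On $\mathbb R^N$ we write $\langle y,y'\rangle_N=y^\top y'/N$ and $\|y\|_N=\|y\|/\sqrt N$. Unmarked limits of random quantities are in probability, and "w.h.p." means with probability tending to one.

A *test function* is a continuous function bounded by $Ce^{C\|\cdot\|}$ for some $C$. We often average a test function of a treatment indicator and finitely many Gaussian variables, over conditionally i.i.d. observations whose parameters converge in probability. Such averages converge, by Chebyshev's inequality and dominated convergence. We call this the LLN.

A random vector $\xi$ is *spherical* in a $k$-dimensional subspace if it lies there and its law is invariant under the orthogonal group of that subspace. Its squared cosine with a fixed vector $y$ then has mean at most $1/k$, so

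$$y^\top\xi=O_p\big(\|y\|\,\|\xi\|/\sqrt k\big).\tag{1}$$

We also use (1) conditionally.

## 2. Setup

We observe $n$ i.i.d. triples $(y_i,A_i,x_i)$ with

$$x_i\sim\mathcal N(0,I_p),\qquad A_i\mid x_i\sim\mathrm{Ber}(\sigma(x_i^\top\theta)),\qquad y_i=\alpha^{(A_i)}+x_i^\top\theta^{(A_i)}+\epsilon_i^{(A_i)}.$$

The errors $\epsilon_i^{(k)}\sim\mathcal N(0,(\sigma^{(k)})^2)$ are independent of all other variables. The ATE is $\Delta=\alpha^{(1)}-\alpha^{(0)}$. This is the model of [1], with covariates multiplied by $\sqrt n$ and coefficients divided by $\sqrt n$. We assume

$$p/n\to\kappa>0,\qquad\|\theta\|\to\gamma>0,\qquad\|\theta^{(1)}-\theta^{(0)}\|^2\to\varsigma^2 .$$

In the notation of [1], $\varsigma^2=\kappa(\sigma_{0\beta}^2+\sigma_{1\beta}^2-2\rho_{01}\sigma_{0\beta}\sigma_{1\beta})$.

The folds $S_1,S_2,S_3$ have sizes $n_j$ with $n_j/n\to r_j\in(0,1)$. Fix a penalty $\lambda\ge0$, and put $\kappa_j=\kappa/r_j$ and $\mu_j=\lambda/r_j$. On fold $j$, let

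$$\hat\theta_j=\arg\min_\vartheta\ \sum_{i\in S_j}\{\rho(x_i^\top\vartheta)-A_ix_i^\top\vartheta\}+\frac{\lambda n}2\|\vartheta\|^2,$$

with $\hat\theta_j=0$ if there is no minimizer. Let $\hat m_j^{(k)}$ be the affine function fitted by least squares to the observations of $S_j$ with $A_i=k$. For a permutation $(a,b,c)$ of $(1,2,3)$, the AIPW estimator is

$$\frac1{n_c}\sum_{i\in S_c}\left\{\hat m_b^{(1)}(x_i)-\hat m_b^{(0)}(x_i)+\frac{A_i(y_i-\hat m_b^{(1)}(x_i))}{\sigma(x_i^\top\hat\theta_a)}-\frac{(1-A_i)(y_i-\hat m_b^{(0)}(x_i))}{1-\sigma(x_i^\top\hat\theta_a)}\right\}.$$

The cross-fit estimator $\hat\Delta_{cf}$ is its average over the six permutations.

### 2.1. Background

**ATE estimation under proportional asymptotics:** Besides [1], Yadlowsky [2] compares the variances of several standard estimators in this regime. Celentano and Wainwright [3] construct debiased estimators when neither nuisance can be estimated consistently.

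**Logistic regression:** Candès and Sur [4] found the threshold $\kappa_{\rm MLE}(\gamma)\le1/2$ below which the MLE exists w.h.p. Sur and Candès [5] characterized the MLE by three scalar equations, and Salehi, Abbasi and Hassibi [6] treated penalized fits by Gaussian comparison. Koriyama and Bellec [7] proved that the equations of [5] have a solution if and only if the aspect ratio is strictly below the threshold, and that the solution is unique.

**Ideas taken from earlier work:** Conditioning on the design and using the symmetry between the treatment arms are from [1]. The interpretation of least squares as minimum-norm balancing weights is standard; see [8]. Rotational invariance was applied to M-estimators in [9] and to the logistic MLE in [10]. Lemma A.2 is a known type of result [5, 6], which we prove to keep the argument self-contained. That proof follows the localization method of [12], with an $L^2$ viewpoint close to [7] and a self-concordance bound as in [13]. Lemma A.4 is a classical Wishart computation. What is new here is the reduction to these lemmas and the proof of Lemma A.3.

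## 3. Main Results

Let $G_0,\dots,G_3$ be independent standard normal variables, and given them let $A\sim\mathrm{Ber}(\sigma(\gamma G_0))$. For constants $\gamma_j\in\mathbb R$ and $\tau_j,\eta_j>0$, define $Z_j,U_j,\psi_j$ by

$$Z_j=\gamma_jG_0+\tau_jG_j,\qquad U_j=Z_j+\eta_j\psi_j,\qquad\psi_j=A-\sigma(U_j).$$

Equivalently, $U_j=\mathrm{prox}_{\eta_j\rho}(Z_j+\eta_jA)$. Here $Z_j$ models a fitted log-odds outside the training fold, and $U_j$ one inside it. The constants are chosen to solve

$$\mathbb E[\psi_jG_0]=\mu_j\gamma_j,\qquad\eta_j^2\,\mathbb E[\psi_j^2]=\kappa_j\tau_j^2,\qquad\eta_j\,\mathbb E[\psi_jG_j]=-\tau_j(\kappa_j-\mu_j\eta_j).\tag{2}$$

For $\lambda=0$ this is the system of [5], in the form used in [7]. The constants of [1] are given by $\gamma_j=\alpha_j^*\gamma$, $\tau_j^2=\kappa_j(\sigma_j^*)^2$ and $\eta_j=\lambda_j^*$. For $\lambda>0$ it is the ridge system of [6], which always has a solution (Appendix E.1).

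Put

$$W_j=1/\sigma(Z_j),\qquad R_j=AW_j-1,\qquad\omega_{ac}=\eta_c\,\mathbb E[R_a\psi_c]/\tau_c .$$

For a fold $b$, let $a,c$ be the other two folds. Set $\zeta=(1,G_0,G_a,G_c)^\top$, $M=\mathbb E[A\zeta\zeta^\top]\succ0$, and

$$\begin{aligned}
l_b&=\mathbb E[(R_a+R_c)\zeta]+(0,0,\omega_{ca},\omega_{ac})^\top,\qquad H_b=\zeta^\top M^{-1}l_b,\\
\nu_b&=\kappa_c\mathbb E[R_a^2]-\omega_{ac}^2+\kappa_a\mathbb E[R_c^2]-\omega_{ca}^2 .
\end{aligned}$$

By (2) and Cauchy–Schwarz, $\nu_b\ge0$.

**Theorem 3.1.** *Assume $\kappa_j<1/2$ for $j=1,2,3$. If $\lambda=0$, assume also $\kappa_j<\kappa_{\rm MLE}(\gamma)$. Then $\sqrt n(\hat\Delta_{cf}-\Delta)\xrightarrow{d}\mathcal N(0,\sigma_{cf}^2)$, where*

$$\sigma_{cf}^2=\big[(\sigma^{(0)})^2+(\sigma^{(1)})^2\big]f+\frac{\varsigma^2}9\Big(\frac1{r_1}+\frac1{r_2}+\frac1{r_3}\Big),$$

$$f=\frac1{36}\sum_{b=1}^3\left\{\frac{\mathbb E[A(W_a+W_c-H_b)^2]}{r_b}+\frac{\kappa_b\mathbb E[AH_b^2]+\nu_b}{r_b/2-\kappa}\right\}.\tag{3}$$

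The hypothesis in [1] is that all the fits exist w.h.p. This differs from ours only at the boundaries $\kappa_j=1/2$ and $\kappa_j=\kappa_{\rm MLE}(\gamma)$, where the variance in [1] is undefined. Appendix E.2 expands (3) in the notation of [1].

## 4. Proof Outline

**One norm for each fold:** We collect all the terms that multiply the noise of fold $b$. Their coefficient vector is a vector of inverse propensity weights minus a least squares correction. It depends on the other folds only through $\hat\theta_a$, $\hat\theta_c$ and one vector of covariate imbalances.

**Three directions:** On fold $b$, the treatments and weights involve the covariates only along $\theta,\hat\theta_a,\hat\theta_c$. The other coordinates form an independent Gaussian matrix, whose effect on least squares has an exact chi-square description. The three directions and the intercept give the first term of (3), and the Gaussian matrix gives the second.

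**Dependence between folds:** Fold $c$ enters the imbalance and also determines $\hat\theta_c$. By symmetry, this dependence survives only in the component of the imbalance along $\hat\theta_c$. Exchangeability of the coordinates reduces that component to a linear statistic of the fitted log-odds on fold $c$. Its limit produces $\omega_{ac}$.

## 5. Discussions and Open Questions

(i) *Correlated covariates.* For $\lambda=0$ the estimator is invariant under invertible linear maps of the covariates. Theorem 3.1 therefore holds for $x_i\sim\mathcal N(0,\Sigma)$ with any $\Sigma\succ0$, when $\gamma^2$ and $\varsigma^2$ are the limiting variances of $x_i^\top\theta$ and $x_i^\top(\theta^{(1)}-\theta^{(0)})$.

(ii) *Limits of the method.* We use Gaussianity of the covariates and the separation of the PS and OR folds in an essential way. The proof does not address the questions in [1] about universality and about fitting both nuisances on one fold.

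## Appendix A. Proof of Theorem 3.1

Let $W_{j,i}=1/\sigma(x_i^\top\hat\theta_j)=1+e^{-x_i^\top\hat\theta_j}$ and $R_{j,i}=A_iW_{j,i}-1$. The *imbalance* of a function $\varphi$ outside fold $b$ is

$$\mathcal I_b(\varphi)=\frac1{n_c}\sum_{i\in S_c}R_{a,i}\,\varphi(x_i)+\frac1{n_a}\sum_{i\in S_a}R_{c,i}\,\varphi(x_i).$$

Let $S_b^1$ be the treated part of $S_b$, and let $\mathbf W=(W_{a,i}+W_{c,i})_{i\in S_b^1}$. Each arm of $S_b$ has $\mathrm{Bin}(n_b,1/2)$ members, whose covariates have a density. Since $\kappa_b<1/2$, all least squares designs have full column rank w.h.p. We work on this event.

**Lemma A.1.** *Let $\epsilon_b^{(k)}$ be the vector of errors in arm $k$ of $S_b$. Then $\sqrt n(\hat\Delta_{cf}-\Delta)=T_1+T_2$, where*

$$T_1=\frac{\sqrt n}6\sum_{b=1}^3\big(\pi_b^{(1)\top}\epsilon_b^{(1)}-\pi_b^{(0)\top}\epsilon_b^{(0)}\big),\qquad T_2=\frac{\sqrt n}3\sum_{j=1}^3\frac1{n_j}\sum_{i\in S_j}x_i^\top(\theta^{(1)}-\theta^{(0)}).$$

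*The vectors $\pi_b^{(k)}$ depend only on covariates and treatments, and $\|\pi_b^{(0)}\|$ has the same law as $\|\pi_b^{(1)}\|$. Moreover $\pi_b^{(1)}=\mathbf W/n_b-v$, where $v$ is the vector of least norm such that*

$$\sum_{i\in S_b^1}v_i\,\varphi(x_i)=\mathcal I_b(\varphi)\quad\text{for every affine }\varphi.\tag{4}$$

*Proof.* Let $m^{(1)}(x)=\alpha^{(1)}+x^\top\theta^{(1)}$. The treated part of the estimator for $(a,b,c)$ is

$$\frac1{n_c}\sum_{i\in S_c}\Big\{m^{(1)}(x_i)+A_iW_{a,i}\epsilon_i^{(1)}-R_{a,i}(\hat m_b^{(1)}-m^{(1)})(x_i)\Big\}.$$

Sum over permutations. The terms involving $\epsilon_b^{(1)}$ are $\mathbf W^\top\epsilon_b^{(1)}/n_b-\mathcal I_b(\hat m_b^{(1)}-m^{(1)})$. Write $\tilde x=(1,x^\top)^\top$, and let $\tilde X$ have rows $\tilde x_i^\top$, $i\in S_b^1$. The least squares formula gives

$$\mathcal I_b(\hat m_b^{(1)}-m^{(1)})=v^\top\epsilon_b^{(1)},\qquad v=\tilde X(\tilde X^\top\tilde X)^{-1}\mathcal I_b(\tilde x),$$

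and this $v$ is the least-norm solution of (4).

The control part is the same expression after the substitution $(A_i,x_i)\mapsto(1-A_i,-x_i)$. This substitution preserves the law of the covariates and treatments, and leaves every $\hat\theta_j$ unchanged. ∎

Let $u_0=\theta/\|\theta\|$ and $z_i=x_i^\top u_0$. Write $\hat\theta_j=\hat\gamma_ju_0+\hat\tau_ju_j$, where $\hat\tau_j\ge0$ and $u_j\perp u_0$ is a unit vector (take $u_j=0$ if $\hat\tau_j=0$). The next three lemmas are proved in Appendices B, C and D.

**Lemma A.2.** *W.h.p. the minimum defining $\hat\theta_j$ is attained. Moreover $\hat\gamma_j\to\gamma_j$, $\hat\tau_j\to\tau_j$, and for every test function $\varphi$,*

$$\frac1{n_j}\sum_{i\in S_j}\varphi(A_i,z_i)\,x_i^\top\hat\theta_j\to\mathbb E[\varphi(A,G_0)U_j].$$

**Lemma A.3.** *Let $\hat\zeta(x)=(1,x^\top u_0,x^\top u_a,x^\top u_c)^\top$. Let $V=\mathrm{span}(u_0,u_a,u_c)$, and let $x^\perp$ be the projection of $x$ onto $V^\perp$. Then*

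$$u_a^\top u_c\to0,\qquad\mathcal I_b(\hat\zeta)\to l_b,\qquad\|\mathcal I_b(x^\perp)\|^2\to\nu_b .$$

**Lemma A.4.** *Fix $\mathbf Z\in\mathbb R^{m\times4}$ of rank four, $l\in\mathbb R^4$ and $l'\in\mathbb R^d$, with $m\ge d+4$. Let $\Gamma\in\mathbb R^{m\times d}$ be standard Gaussian. The least-norm solution of $\mathbf Z^\top v=l$, $\Gamma^\top v=l'$ is $v_0+v_1$, where $v_0=\mathbf Z(\mathbf Z^\top\mathbf Z)^{-1}l$, the vector $v_1$ is spherical in $\ker\mathbf Z^\top$, and*

$$\|v_1\|^2\overset d=\frac{\big\|\,l'+\|v_0\|g\,\big\|^2}{\chi^2_{m-d-3}},$$

*with $g\sim\mathcal N(0,I_d)$ independent of the denominator.*

*Proof of Theorem 3.1.* Fix $b$. Condition on the folds $S_a,S_c$ and on $(A_i,\hat\zeta(x_i))_{i\in S_b}$. This fixes $\mathbf W$, $\mathcal I_b$ and $m=|S_b^1|$, and $\dim V=3$ w.h.p. Since $A_i$ depends on $x_i$ only through $z_i$, the vectors $x_i^\perp$, $i\in S_b^1$, are still independent and standard Gaussian in $V^\perp$.

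Hence (4) is the system in Lemma A.4. The rows of $\mathbf Z$ are $\hat\zeta(x_i)^\top$, $i\in S_b^1$, and

$$d=p-3,\qquad l=\mathcal I_b(\hat\zeta),\qquad l'=\mathcal I_b(x^\perp).$$

By Lemmas A.2 and A.3 and the LLN on $S_b$,

$$\frac{\mathbf Z^\top\mathbf Z}{n_b}\to M,\qquad\frac{\mathbf Z^\top\mathbf W}{n_b}\to\mathbb E[A(W_a+W_c)\zeta],\qquad\frac{\|\mathbf W\|^2}{n_b}\to\mathbb E[A(W_a+W_c)^2].$$

Since $l\to l_b$, it follows that

$$n\|\mathbf W/n_b-v_0\|^2\to\frac{\mathbb E[A(W_a+W_c-H_b)^2]}{r_b},\qquad n_b\|v_0\|^2\to\mathbb E[AH_b^2].$$

The numerator in Lemma A.4 is therefore $\|l'\|^2+p\|v_0\|^2+o_p(1)$. Also $(m-p)/n\to r_b/2-\kappa>0$. Thus

$$n\|v_1\|^2\to\frac{\nu_b+\kappa_b\mathbb E[AH_b^2]}{r_b/2-\kappa}.$$

By (1), $n(\mathbf W/n_b-v_0)^\top v_1\to0$. So $n\|\pi_b^{(1)}\|^2$ converges to the $b$th summand of (3), and by Lemma A.1 so does $n\|\pi_b^{(0)}\|^2$.

Given all covariates and treatments, $T_1$ is thus centered Gaussian with variance $V_n\to[(\sigma^{(0)})^2+(\sigma^{(1)})^2]f$. The variable $T_2$ is a function of the covariates. It is centered Gaussian, with variance tending to $\frac{\varsigma^2}9\sum_jr_j^{-1}$. By bounded convergence,

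$$\mathbb E\,e^{\mathrm it(T_1+T_2)}=\mathbb E\big[e^{\mathrm itT_2}e^{-t^2V_n/2}\big]\to e^{-t^2\sigma_{cf}^2/2}.\qquad∎$$

## Appendix B. Proof of Lemma A.2

We use the following form of Gordon's inequality [11], from [12, Theorem 3].

**Convex Gaussian min-max theorem.** *Let $\mathcal D\subset\mathbb R^d\times\mathbb R^k$ and $\mathcal V\subset\mathbb R^N$ be compact, and let $\Psi$ be continuous on $\mathcal D\times\mathcal V$. For independent standard Gaussian $\Gamma\in\mathbb R^{N\times d}$, $g\in\mathbb R^N$ and $h\in\mathbb R^d$, put*

$$\Phi=\min_{(w,y)\in\mathcal D}\max_{v\in\mathcal V}\{\Psi-v^\top\Gamma w\},\qquad\phi=\min_{(w,y)\in\mathcal D}\max_{v\in\mathcal V}\{\Psi-\|w\|g^\top v-\|v\|h^\top w\}.$$

*Then $\mathbb P(\Phi<x)\le2\mathbb P(\phi\le x)$ for all $x$. If $\mathcal D,\mathcal V$ are convex and $\Psi$ is convex in $(w,y)$ and concave in $v$, then also $\mathbb P(\Phi>x)\le2\mathbb P(\phi\ge x)$.*

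The statement in [12] has no variable $y$. To include it, apply that statement to $(w,\varepsilon y)$ and let $\varepsilon\to0$.

**Step 1: the two problems.** Let $N=n_j$, and drop the index $j$ from $\tau,\eta,\mu,U,\psi$. In an orthonormal basis starting with $u_0$, the design of $S_j$ is $[z,\Gamma]$. Here $\Gamma$ is standard Gaussian and independent of $(A_i,z_i)_i$. With $L(t)=N^{-1}\sum_i\{\rho(t_i)-A_it_i\}$, the estimator minimizes

$$F(q,w)=L(qz+\Gamma w)+\tfrac{\mu_n}2(q^2+s^2),\qquad s=\|w\|,\quad\mu_n=\lambda n/N\to\mu .$$

Fix $K>0$ with $K^2>\gamma_j^2+\tau^2+\mathbb E[U^2]$. On $\mathcal D=\{(q,w,t):q^2+s^2\le K^2,\ \|t\|_N\le2K\}$, define

$$\begin{aligned}
P&=L(t)+\tfrac{\mu_n}2(q^2+s^2)+2\|t-qz-\Gamma w\|_N,\\
Q&=L(t)+\tfrac{\mu_n}2(q^2+s^2)+2\big(\|t-qz-sg\|_N-h^\top w/\sqrt N\big)_+ .
\end{aligned}$$

The last term of $P$ is $\max_{\|v\|_N\le2}\langle v,t-qz-\Gamma w\rangle_N$. So, conditionally on $(A_i,z_i)_i$, the theorem compares minima of $P$ with minima of $Q$.

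Since $L$ is 1-Lipschitz for $\|\cdot\|_N$, we have $P\ge F$, with equality at $t=qz+\Gamma w$. The design has operator norm at most $\sqrt N+\sqrt p+o_p(\sqrt N)$, which is below $2\sqrt N$ w.h.p. Hence the minimizer of $F$ on the ball of radius $K$, together with its fitted values, minimizes $P$ on $\mathcal D$ w.h.p.

**Step 2: the minimum of $Q$.** Let $\mathbf U,\boldsymbol\psi\in\mathbb R^N$ be $U,\psi$ evaluated at $(A,G_0,G_j)=(A_i,z_i,g_i)$. Set

$$F_*=\mathbb E[\rho(U)-AU]+\tfrac\mu2(\gamma_j^2+\tau^2).$$

The point $(\gamma_j,\tau h/\|h\|,\mathbf U)$ lies in $\mathcal D$ w.h.p. There the last term of $Q$ is $2(\eta\|\boldsymbol\psi\|_N-\tau\|h\|/\sqrt N)_+$, which tends to zero by (2). Thus

$$\min_{\mathcal D}Q\le F_*+o_p(1).\tag{5}$$

From now on, $o_p(1)$ terms are uniform on $\mathcal D$, constants $C$ are deterministic, and inequalities hold w.h.p. Put

$$J=\big(\|t-qz-sg\|_N-s\sqrt{\kappa_j}\big)_+,\qquad B=L(t)-L(\mathbf U)+\langle\boldsymbol\psi,t-\mathbf U\rangle_N .$$

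Convexity gives $B\ge0$, and the last term of $Q$ is at least $2J-o_p(1)$. Since $\|\boldsymbol\psi\|_N\le1$, the LLN and (2) give

$$\begin{aligned}
J&\ge\langle\boldsymbol\psi,t-qz-sg\rangle_N-s\sqrt{\kappa_j}\,\|\boldsymbol\psi\|_N\\
&=\langle\boldsymbol\psi,t-\mathbf U\rangle_N+\mu\gamma_j(\gamma_j-q)+\mu\tau(\tau-s)+o_p(1).
\end{aligned}$$

Applying this to one of the two copies of $J$ yields

$$Q\ge F_*+\mathcal E-o_p(1),\qquad\mathcal E:=B+J+\tfrac\mu2\{(q-\gamma_j)^2+(s-\tau)^2\}.\tag{6}$$

Note that $0\le\mathcal E\le C$ on $\mathcal D$.

**Step 3: $\mathcal E$ controls the deviations.** Let $\delta=t-\mathbf U$. From $|\rho'''|\le\rho''$ we get $\rho''(u+y)\ge\rho''(u)e^{-|y|}$. Integrating twice, and using $e^{-y}-1+y\ge y^2/(2+y)$ for $y\ge0$, gives

$$B\ge\frac1N\sum_i\rho''(\mathbf U_i)\frac{\delta_i^2}{2+|\delta_i|}.$$

Let $\boldsymbol\varphi$ be the vector of values of any test function at $(A_i,z_i,g_i)$. By Cauchy–Schwarz,

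$$\langle\boldsymbol\varphi,\delta\rangle_N^2\le B\,\|\boldsymbol\varphi^2/\rho''(\mathbf U)\|_N\,(2+\|\delta\|_N)\le CB.\tag{7}$$

The last step is the LLN, which applies because $1/\rho''(U)\le4e^{|U|}$ and $|U|\le|Z_j|+\eta$.

Now take the test function $\varphi$ of the lemma. We claim that

$$\mathrm{dev}:=(q-\gamma_j)^2+(s-\tau)^2+\big|\langle\boldsymbol\varphi,t\rangle_N-\mathbb E[\varphi U]\big|\le C\sqrt{\mathcal E}+o_p(1).\tag{8}$$

The third term is bounded by (7) and the LLN. If $\mu>0$, the first two are bounded by the definition of $\mathcal E$. If $\mu=0$, let $y=\mathbf U-qz-sg=(\gamma_j-q)z+(\tau-s)g+\eta\boldsymbol\psi$. By (2) and the LLN,

$$\|y\|_N^2=\kappa_js^2+(q-\gamma_j)^2+(1-\kappa_j)(s-\tau)^2+o_p(1).$$

On the other hand, (7) applied to $\mathbf U$, $z$ and $g$ gives

$$\|y\|_N^2\le\|y+\delta\|_N^2-2\langle y,\delta\rangle_N\le(s\sqrt{\kappa_j}+J)^2+C\sqrt B .$$

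Since $\kappa_j<1$, these two displays prove (8).

**Step 4: comparison.** Fix $\varepsilon>0$. The compact set $\mathcal D_\varepsilon=\mathcal D\cap\{\mathrm{dev}\ge\varepsilon\}$ depends only on $(A_i,z_i)_i$. By (6) and (8), $\min_{\mathcal D_\varepsilon}Q\ge F_*+\varepsilon^2/C^2-o_p(1)$. Apply the first comparison inequality on $\mathcal D_\varepsilon$, and the second, with (5), on the convex set $\mathcal D$. We obtain

$$\min_{\mathcal D_\varepsilon}P\ge F_*+\varepsilon^2/C^2-o_p(1),\qquad\min_{\mathcal D}P\le F_*+o_p(1).$$

So w.h.p. the minimizer of $F$ on the ball, with its fitted values, has $\mathrm{dev}<\varepsilon$. For small $\varepsilon$ it is interior to the ball. As $F$ is almost surely strictly convex, this point is the unique global minimizer $\hat\theta_j$. ∎

## Appendix C. Proof of Lemma A.3

We use one symmetry throughout. Apply an orthogonal map $O$ fixing $u_0$ to all the covariates of $S_c$. This preserves the joint law of the covariates and treatments, sends $\hat\theta_c$ to $O\hat\theta_c$, and leaves the fitted values $\hat t=(x_i^\top\hat\theta_c)_{i\in S_c}$ unchanged.

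In particular $u_c$ is spherical in $u_0^\perp$. It is independent of $u_a$, so $u_a^\top u_c\to0$ by (1).

Condition on $S_a$ from now on. Let $N=n_c$ and

$$D_c=\frac1{n_c}\sum_{i\in S_c}R_{a,i}x_i,\qquad D_a=\frac1{n_a}\sum_{i\in S_a}R_{c,i}x_i,$$

so that $\mathcal I_b(x)=D_c+D_a$.

**Step 1: directions independent of $S_c$.** For $i\in S_c$, the variable $R_{a,i}$ is a function of $(A_i,z_i,x_i^\top u_a)$. Lemma A.2 and the LLN give

$$\frac1N\sum_{i\in S_c}R_{a,i}\,(1,z_i,x_i^\top u_a)\to\mathbb E[R_a(1,G_0,G_a)].\tag{9}$$

Given these triples, the projection $D_c'$ of $D_c$ onto $\{u_0,u_a\}^\perp$ is $\mathcal N(0,N^{-2}\sum_iR_{a,i}^2\,I_{p-2})$. Hence

$$\|D_c'\|^2\to\kappa_c\mathbb E[R_a^2].\tag{10}$$

**Step 2: the direction $u_c$.** Extend $e_1=u_a$ to an orthonormal basis $e_1,\dots,e_{p-1}$ of $u_0^\perp$. Define $\xi^{(k)}\in\mathbb R^N$ by

$$\xi_i^{(k)}=A_ie^{-\hat\gamma_az_i}\big(e^{-\hat\tau_ax_i^\top e_k}-e^{\hat\tau_a^2/2}\big).$$

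Then

$$R_{a,i}=\big(A_i-1+A_ie^{-\hat\gamma_az_i+\hat\tau_a^2/2}\big)+\xi_i^{(1)}.\tag{11}$$

Given $(A_i,z_i)_i$, all the $\xi_i^{(k)}$ are independent and centered. Their Gram matrix $\Lambda=(\langle\xi^{(k)},\xi^{(k')}\rangle_N)_{k,k'}$ therefore satisfies

$$\mathbb E\Lambda_{kk}^2\le C_a,\qquad\mathbb E\Lambda_{kk'}^2\le C_a/N\quad(k\ne k'),$$

where $C_a=\mathbb E[(\xi_i^{(1)})^4\mid S_a]=O_p(1)$. Since $p<N$, we get $\mathbb E\|\Lambda\|_F^2\le2C_ap$.

Permuting the coordinates along $e_1,\dots,e_{p-1}$ permutes the $\xi^{(k)}$ and fixes $\hat t$. By the symmetry above, with $0/0=0$,

$$\mathbb E\frac{\langle\xi^{(1)},\hat t\rangle_N^2}{\|\hat t\|_N^2}=\frac1{p-1}\,\mathbb E\sum_{k=1}^{p-1}\frac{\langle\xi^{(k)},\hat t\rangle_N^2}{\|\hat t\|_N^2}\le\frac{\mathbb E\|\Lambda\|_{\rm op}}{p-1}\le\frac{\sqrt{2C_ap}}{p-1}\to0 .$$

Also $\|\hat t\|_N\le2\|\hat\theta_c\|$ w.h.p., so $\|\hat t\|_N=O_p(1)$. Hence $\langle\xi^{(1)},\hat t\rangle_N\to0$.

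By the LLN, the bracket in (11) is within $o_p(1)$, in $\|\cdot\|_N$, of $\varphi(A_i,z_i)$, where

$$\varphi(A,G_0)=A-1+Ae^{-\gamma_aG_0+\tau_a^2/2}=\mathbb E[R_a\mid A,G_0,G_c].$$

Lemma A.2 for fold $c$, together with $\mathbb E[R_aG_c]=0$, now gives

$$\hat\theta_c^\top D_c=\frac1N\sum_{i\in S_c}R_{a,i}\hat t_i\to\mathbb E[R_aU_c]=\gamma_c\mathbb E[R_aG_0]+\eta_c\mathbb E[R_a\psi_c].$$

Subtract $\hat\gamma_cu_0^\top D_c$ using (9), and divide by $\hat\tau_c$. This yields

$$u_c^\top D_c\to\omega_{ac}.\tag{12}$$

Equations (9) and (12), and their versions with $a$ and $c$ exchanged, prove $\mathcal I_b(\hat\zeta)\to l_b$.

**Step 3: the remaining directions.** The vectors $u_0,u_a,u_c$ are asymptotically orthonormal. So (10) and (12) give

$$\|D_c^\perp\|^2\to\kappa_c\mathbb E[R_a^2]-\omega_{ac}^2,$$

and likewise for $D_a^\perp$.

Given $S_a$, the law of the pair $(\hat\theta_c,D_c)$ is invariant under all orthogonal maps fixing $u_0$ and $u_a$. Replace the pair by its image under an independent Haar-distributed map $O$ of this kind. Given the original pair and $O\hat\theta_c$, the component of $OD_c$ orthogonal to $u_0,u_a,O\hat\theta_c$ is uniform on a sphere. Hence, given $S_a$ and $\hat\theta_c$, the vector $D_c^\perp$ is spherical in $V^\perp$.

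The vector $D_a^\perp$ is a function of $S_a$ and $\hat\theta_c$. By (1), $D_a^{\perp\top}D_c^\perp\to0$, and therefore $\|D_c^\perp+D_a^\perp\|^2\to\nu_b$. ∎

## Appendix D. Proof of Lemma A.4

Let the columns of $E$ be an orthonormal basis of $\ker\mathbf Z^\top$. The first constraint says $v=v_0+E\xi$, and then $\|v\|^2=\|v_0\|^2+\|\xi\|^2$. The second says $\Gamma_1^\top\xi=y$, where $\Gamma_1=E^\top\Gamma$ and $y=l'-\Gamma^\top v_0$.

Since $E^\top v_0=0$, the standard Gaussian $(m-4)\times d$ matrix $\Gamma_1$ is independent of $y\sim\mathcal N(l',\|v_0\|^2I_d)$. The least-norm solution is $\xi=\Gamma_1(\Gamma_1^\top\Gamma_1)^{-1}y$. It is spherical, by left rotational invariance of $\Gamma_1$.

By right invariance, given $y$, the variable $\|\xi\|^2=y^\top(\Gamma_1^\top\Gamma_1)^{-1}y$ has the law of $\|y\|^2[(\Gamma_1^\top\Gamma_1)^{-1}]_{11}$. The reciprocal of this matrix entry is the squared distance from the first column of $\Gamma_1$ to the span of the other $d-1$ columns. That squared distance is $\chi^2_{m-4-(d-1)}$. ∎

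## Appendix E. The constants and comparison with the original formula

### E.1. Solvability of (2)

For $\lambda=0$, solvability is the theorem of [7] quoted in Section 2.1. For $\lambda>0$, their variational method gives a short argument. Minimize

$$\mathbb E[\rho(T)-AT]+\tfrac{\mu_j}2(q^2+s^2)\quad\text{subject to}\quad\|T-qG_0-sG_j\|_{L^2}\le s\sqrt{\kappa_j},$$

over $q,s\in\mathbb R$ and square-integrable functions $T$ of $(A,G_0,G_j)$. This convex problem is strictly feasible and has bounded sublevel sets. It therefore has a minimizer and a Lagrange multiplier $\ell\ge0$.

Put $\psi=A-\sigma(T)$ and $Y=T-qG_0-sG_j$. The optimality conditions are

$$\psi\in\ell\,\partial\|\cdot\|_{L^2}(Y),\qquad\mu_jq=\mathbb E[\psi G_0],\qquad\mu_js=\mathbb E[\psi G_j]+\ell\sqrt{\kappa_j}.$$

Since $\psi\ne0$, we have $\ell>0$ and the constraint is active. If $s=0$, then $T=qG_0$ and $\mathbb E[\psi G_j]=0$, contradicting $\ell>0$. Hence $s>0$, $\ell=\|\psi\|_{L^2}$, and $Y=\eta\psi$ with $\eta=s\sqrt{\kappa_j}/\ell$. So $(q,s,\eta)$ solves (2).

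### E.2. Comparison with the formula in [1]

In our notation, the quantities in [1, Lemma A.2] are

$$e=e_{\gamma,0}=\mathbb E[AG_0],\quad s_j=\mathbb E[AW_j],\quad h_j=\gamma\mathbb E[R_jG_0],\quad g_{a,c}=\mathbb E[R_a\psi_c],\quad t_b=(\tfrac{r_b}2-\kappa)(1-4e^2).$$

Put $k_j=h_j/\gamma$, $\bar s_j=s_j-\frac12$ and $d_j=s_j-1-2ek_j$. Gaussian integration by parts gives $\mathbb E[R_jG_j]=-\tau_j\bar s_j$. Since $\mathbb E[A]=\mathbb E[AG_0^2]=\frac12$,

$$y^\top M^{-1}y'=2\Big\{\frac{(y_1-2ey_2)(y_1'-2ey_2')}{1-4e^2}+y_2y_2'+y_3y_3'+y_4y_4'\Big\}.$$

Expanding the square in (3) gives a sum over the six permutations:

$$\begin{aligned}
36f=\sum_{(a,b,c)}\Big\{&\frac{\mathbb E[AW_a(W_a+W_c)]}{r_b}+\frac{2\kappa_c\mathbb E[R_a^2]}{r_b-2\kappa}+\frac{d_a(d_a+d_c)}{t_b}-\frac{4d_a(d_a+d_c+2)}{r_b(1-4e^2)}\\
&+\Big(\frac2{r_b-2\kappa}-\frac4{r_b}\Big)\big(k_a^2+k_ak_c+\tau_a^2\bar s_a^2\big)+\Big(\frac4{r_b}-\frac4{r_b-2\kappa}\Big)\eta_c\bar s_cg_{a,c}\Big\}.
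\end{aligned}$$

Let $36\tilde f=V_{\rm var}+V_{\rm within}+V_{\rm between}$ be the expression printed in [1, Lemma A.2]. With $Z_0=\gamma G_0$, integration by parts and a Gaussian change of mean rewrite its remaining ingredients as

$$\gamma\Big(\mathbb E\frac{\sigma'(Z_0)}{\sigma(Z_j)}-\alpha_j^*\bar s_j\Big)=k_j,\qquad\mathbb E\frac{\sigma(Z_0)Z_j}{\sigma(Z_a)}=\alpha_j^*h_a-\mathbf 1_{\{j=a\}}\tau_a^2\bar s_a,$$

$$f_{b,j}=r_bs_j-(r_b-2\kappa)(d_j+1).$$

Substitute these, use $\mathbb E[R_a^2]=1-2s_a+\mathbb E[AW_a^2]$, and relabel the permutations. The result is

$$36(\tilde f-f)=\sum_{(a,b,c)}\frac1{t_b}\Big\{4e^2k_a^2\Big(\frac{r_c}{r_b}-1\Big)+4e^2k_ak_c\Big(\frac{\sqrt{r_ar_c}}{r_b}-1\Big)+2d_a(s_c-s_a)\Big\}.\tag{13}$$

Every term vanishes when $r_1=r_2=r_3$. The three terms come from three steps in the proof of [1, Lemma B.3]:

- In part (i), the rank-one correction is normalized by $n_b^2$ instead of $n_bn_c$.
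- In part (vi), it is normalized by $n_b^2$ instead of $n_b\sqrt{n_an_c}$.
- In part (iv), the limit of $n_b^{-1}\sum_{i\in S_b}A_iW_{c,i}$ is carried over from part (iii) as $s_a$, whereas it is $s_c$.

Correcting these three steps turns $\tilde f$ into $f$.

**The difference (13) is not identically zero.** Take $\lambda=0$ and unequal folds. Write $\kappa_j=\varepsilon^2$, $\tau_j=\varepsilon\bar\tau$ and $\eta_j=\varepsilon^2\bar\eta$. After integration by parts, (2) reads

$$\mathbb E[\psi_jG_0]=0,\qquad\bar\eta\,\mathbb E\frac{\rho''(U_j)}{1+\eta_j\rho''(U_j)}=1,\qquad\bar\eta^2\mathbb E[\psi_j^2]=\bar\tau^2 .$$

This system is smooth, and even in $\varepsilon$. At $\gamma=\varepsilon=0$ it has the solution $(\gamma_j,\bar\eta,\bar\tau)=(0,4,2)$, with a nonsingular triangular Jacobian. By the implicit function theorem, the solution is smooth in $(\gamma,\varepsilon)$ nearby, and even in $\varepsilon$.

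At $\gamma=0$ we have $e=0$ and $s_j=\frac12+\frac12\exp\{(\gamma_j^2+\tau_j^2)/2\}=1+\kappa_j+o(\kappa)$. The right side of (13) is then $-2\sum_b(s_a-s_c)^2/t_b$, which is negative for small $\kappa$. By continuity it stays negative for small $\gamma>0$. For such parameters the limiting variance is given by (3), and not by the uncorrected expression.
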